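\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Poisson zoos of infinite second moment percolate on hyperbolic groups, but not on all nonamenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Poisson zoo, random finite connected sets are placed on a Cayley graph by a Poisson process. Pete and Rokob asked whether, on every nonamenable Cayley graph, an infinite second moment of their volume forces percolation at every positive intensity. We show that the answer is no, and we determine the Cayley graphs for which it is yes: they are exactly those that satisfy a product-set inequality. This inequality holds in every acylindrically hyperbolic group, and it fails in direct products of infinite groups and in cocompact lattices of higher rank. We prove it by counting encounter points. The same count shows that on an acylindrically hyperbolic group the critical cluster has at least $n$ vertices with probability $O(n^{-1/2})$, both for the Poisson zoo and for other positively associated models.
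\end{abstract}

\section{Introduction}

We study the Poisson zoo, a percolation model in which random finite connected sets are scattered over a Cayley graph. Let $\Gamma$ be an infinite group with identity $e$ and a fixed finite symmetric generating set. Let $G$ be its Cayley graph, in which $x$ is adjacent to $xs$ for every generator $s$. We write $d$ for the graph distance and $B_r$ for the closed ball of radius $r$ around $e$. An {\bf animal} is a finite connected set of vertices that contains $e$. Given a probability measure $\nu$ on the countable set $\mathcal A$ of animals, let $\xi_\lambda$ be a Poisson process on $\Gamma\times\mathcal A$ whose intensity at $(z,H)$ is $\lambda\nu(H)$. The {\bf Poisson zoo with intensity} $\lambda>0$ is the random set
\[
\cZ_\lambda:=\bigcup_{(z,H)\in\xi_\lambda} zH .
\]
Its connected components are called {\bf clusters}, and $\cC_\lambda$ is the cluster of $e$, which is empty if $e\notin\cZ_\lambda$. The {\bf critical intensity} is
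\[
\lambda_c(\nu):=\inf\{\lambda>0\colon \P(|\cC_\lambda|=\infty)>0\}.
\]

Put $m_j(\nu):=\sum_H\nu(H)|H|^j$. If $m_1(\nu)=\infty$, then $\cZ_\lambda=\Gamma$ almost surely for every $\lambda>0$. If $m_2(\nu)<\infty$, then a comparison with a branching process gives $\lambda_c(\nu)>0$; see \cite{RR22,PR25}. We say that $G$ satisfies the {\bf second moment criterion} if the converse holds, that is, if
\[
\lambda_c(\nu)=0\quad\text{for every $\nu$ with }m_2(\nu)=\infty .
\]

Pete and Rokob \cite{PR25} proved the criterion for nonamenable free products. They also proved its conclusion on every nonamenable Cayley graph when the animals are pieces of random walk. They left open whether the criterion holds on every nonamenable Cayley graph. Our main result answers this question by identifying all Cayley graphs on which it holds.

For finite sets $A,A'\subset\Gamma$, let
\[
N_r(A,A'):=|AB_rA'^{-1}|=\#\{z\in\Gamma\colon d(A,zA')\le r\}
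\]
count the translates of $A'$ that come within distance $r$ of $A$. We say that $G$ has {\bf product growth} if there are $r\ge 0$ and $c>0$ such that
\begin{equation}\label{eq:P}
N_r(A,A')\ge c\,|A|\,|A'|\qquad\text{for all animals $A$ and $A'$.}
\end{equation}

\begin{theorem}\label{thm:main}
An infinite Cayley graph satisfies the second moment criterion if and only if it has product growth.
\end{theorem}

Product growth does not depend on the generating set (Section~\ref{sec:translates}), so neither does the criterion. Our second result verifies product growth for a large class of groups.

\begin{theorem}\label{thm:hyp}
Every Cayley graph of a finitely generated acylindrically hyperbolic group has product growth.
\end{theorem}

This class contains the nonamenable free products, all non-elementary hyperbolic and relatively hyperbolic groups, most mapping class groups, and $\operatorname{Out}(F_n)$ for $n\ge2$; see \cite{O16}. The two theorems lead to the following picture.

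\begin{corollary}[Groups with and without the criterion]\label{cor:groups}
Let $G$ be any Cayley graph of $\Gamma$.
\begin{itemize}
\item[{\rm(i)}] The second moment criterion holds if $\Gamma$ is acylindrically hyperbolic.
\item[{\rm(ii)}] It fails if $\Gamma$ is a direct product of two infinite groups. It also fails if $\Gamma$ is a cocompact lattice in a connected semisimple Lie group with finite centre, no compact factors and real rank at least two.
\item[{\rm(iii)}] If $\Gamma$ is a right-angled Artin group, it holds if and only if $\Gamma$ is neither cyclic nor a non-trivial direct product.
\end{itemize}
\end{corollary}

In particular, the question of Pete and Rokob has a negative answer. On the product of the $3$-regular tree with $\Z$, a counterexample can be made from line segments alone (Remark~\ref{rem:segments}). We consider Cayley graphs only, and we do not know whether product growth implies acylindrical hyperbolicity.

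\medskip

{\bf\noindent The zoo at criticality.}
The method behind Theorem~\ref{thm:hyp} also controls the critical cluster, and for this it uses very little about the model. A site percolation is {\bf positively associated} if any two increasing events are nonnegatively correlated.

\begin{theorem}\label{thm:critical}
Let $\Gamma$ be acylindrically hyperbolic and let $p>0$. There is $C=C(G,p)$ with the following property. If a $\Gamma$-invariant, positively associated site percolation on $G$ has density at least $p$ and almost surely only finite clusters, then the cluster $\cC$ of $e$ satisfies
\[
\P(|\cC|\ge n)\le Cn^{-1/2}\qquad\text{for all }n\ge1 .
\]
If $m_2(\nu)<\infty$, then the critical cluster $\cC_{\lambda_c(\nu)}$ of the Poisson zoo satisfies such a bound as well.
\end{theorem}

No finite energy or mixing is assumed. The exponent $1/2$ cannot be improved, because of the mean-field lower bound for critical Bernoulli percolation \cite{AB87}.

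\medskip

{\bf\noindent Historical remarks.}
The Poisson zoo was introduced by R\'ath and Rokob \cite{RR22}. In Euclidean space the second moment is not decisive: Gou\'er\'e \cite{G08} showed that the Boolean model has a subcritical phase as soon as the mean volume of a ball is finite. To our knowledge, the results of \cite{PR25} were the best available on nonamenable graphs.

Our approach to Theorem~\ref{thm:critical} comes from B\"uhler, Gusakova and Recke \cite{BGR25}, who showed that the critical Poisson hyperplane tessellation of hyperbolic space has only bounded cells. They use the FKG inequality to make one cell extend in several separated directions, and they insert walls to turn this into an encounter point in the sense of Burton and Keane \cite{BK89}. Following \cite{BLPS99}, they then show by mass transport on a forest that a limit of bounded cells cannot have such points. Comparing a finite version of this count with the FKG lower bound gives Theorem~\ref{thm:critical}. We define encounter points by the position of a set in the group, not by cutting it. Being an encounter point is then an increasing event, and no walls have to be inserted.

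A finite set has few encounter points, so there are many unused directions next to it in which new animals fit; this gives Theorem~\ref{thm:hyp}. That finite sets in negative curvature have many unused directions is not a new principle. It appears in work of Benjamini and Eldan \cite{BE12}, in the supporting hyperplane theorem of Hutchcroft \cite{H19} and, for acylindrically hyperbolic groups, in work of Choi and Seo \cite{CS25}. Related lower bounds on product sets can be found in \cite{DS20}. For Bernoulli bond percolation, the exponent in Theorem~\ref{thm:critical} is known through the triangle condition \cite{H19,CS25}, which is now available on all nonamenable quasi-transitive graphs \cite{OAI26}. Those proofs rely on independence.

The ``if'' part of Theorem~\ref{thm:main} adapts the exploration argument of Benjamini and Schramm \cite{BS96}. The ``only if'' part is a separate multi-scale construction.

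\medskip

{\bf\noindent Organization.}
Section~\ref{sec:prelim} fixes notation and states the results that we import. In Section~\ref{sec:encounter} we count encounter points and prove Theorems~\ref{thm:hyp} and \ref{thm:critical}. Section~\ref{sec:phase} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:groups}; it uses Section~\ref{sec:encounter} only through Theorem~\ref{thm:hyp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Counting translates}\label{sec:translates}

The function $N_r$ is symmetric and is subadditive under unions in each argument. It does not change when either argument is translated on the left. For nonempty finite sets,
\begin{equation}\label{eq:N}
\max(|A|,|A'|)\le N_r(A,A')\le|B_r||A||A'|,\qquad N_r(AB_s,A'B_s)=N_{r+2s}(A,A').
\end{equation}
If $A$ is an animal for another finite generating set, then $AB_s$ is an animal of $G$, where $s$ bounds the lengths of the new generators. By \eqref{eq:N}, product growth is therefore independent of the generating set.

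\subsection{Hyperbolically embedded subgroups}\label{sec:embedded}

Let $L<\Gamma$ be a subgroup, and let $X\subset\Gamma$ be a possibly infinite set such that $X\cup L$ generates $\Gamma$. Let $\widehat G$ be the Cayley graph for the alphabet $X\sqcup L$, with distance $\rho$. A {\bf coset} always means a left coset $Y=gL$. An {\bf edge of $Y$} is an edge of $\widehat G$ that is labelled by a letter of $L$ and has its endpoints in $Y$. The subgroup $L$ is {\bf hyperbolically embedded} if, for some $X$, the graph $\widehat G$ is Gromov hyperbolic and, for each $n$, only finitely many elements of $L$ are joined to $e$ by a path of length at most $n$ without edges of $L$. We use two published facts.

\begin{itemize}
\item An acylindrically hyperbolic group has a finite subgroup $K$ such that, for every $n$, it contains a hyperbolically embedded subgroup isomorphic to $F_n\times K$; see \cite[Theorem 1.2]{O16} and \cite[Theorem 6.14]{DGO17}.
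\item If $L$ is hyperbolically embedded, there is a constant $C$ with the following property. Suppose that two points of a coset $Y$ are joined by a concatenation of $n$ geodesics of $\widehat G$, none of which contains an edge of $Y$. Then they are joined by a path of length at most $C(n+1)$ without edges of $Y$. This is the bound on isolated components of geodesic polygons; see \cite[Section 4]{DGO17} and \cite[Section 2]{O16}.
\end{itemize}

For the rest of this subsection and in Section~\ref{sec:encounter}, $\Gamma$ is acylindrically hyperbolic. We fix a nonamenable hyperbolically embedded subgroup $L\neq\Gamma$. This is possible because $F_2\times K$ and $F_3\times K$ are not isomorphic. The second fact and the finiteness condition in the definition give an integer $\kappa$ such that, for every coset $Y$ and all $x,y\in Y$,
\begin{equation}\label{eq:polygon}
\begin{gathered}
d(x,y)\le\kappa\text{ whenever $x$ and $y$ are joined by a concatenation}\\
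\text{of at most four geodesics of $\widehat G$ without edges of $Y$.}
\end{gathered}
\end{equation}
Here $d$ is the distance in the original graph $G$.

For $y\in\Gamma$, choose a $\rho$-nearest point $\pi_L(y)\in L$, in such a way that $\pi_L(hy)=h\pi_L(y)$ for $h\in L$. Set $\pi_{gL}(y):=g\pi_L(g^{-1}y)$. A geodesic from $y$ to $\pi_Y(y)$ meets $Y$ only at its endpoint, so it contains no edge of $Y$. Put
\[
D:=\{y\colon d(\pi_L(y),e)\le\kappa\},\qquad\text{so that}\qquad zD=\{y\colon d(\pi_{zL}(y),z)\le\kappa\}.
\]
We think of $zD$ as the branch of the group that leaves the coset $zL$ near $z$. Part (i) of the next lemma is a form of the Behrstock inequality; compare \cite{BBF15}.

\begin{lemma}[Projections]\label{lem:proj}
\begin{itemize}
\item[{\rm(i)}] Let $Y\ne Y'$ be cosets and suppose that $\rho(y,Y')\le\rho(y,Y)$. Then $d(\pi_Y(y),\pi_Y(a))\le\kappa$ for every $a\in Y'$.
\item[{\rm(ii)}] There are $g_1,g_2\in\Gamma$ with $\Gamma=g_1D\cup g_2D$.
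\end{itemize}
\end{lemma}

\begin{proof}
(i) Join the points $\pi_Y(y)$, $y$, $\pi_{Y'}(y)$, $a$, $\pi_Y(a)$ in this order by geodesics. The first and last contain no edge of $Y$. Each vertex of the second is either in $Y'$ or at distance less than $\rho(y,Y)$ from $y$, so it is not in $Y$. The third is trivial or an edge of $Y'$. Now apply \eqref{eq:polygon}.

(ii) Take $t\notin L$, and apply (i) to the cosets $L$ and $tL$ in the appropriate order. Every $y$ then lies in $\pi_L(t)D$ or in $\pi_{tL}(e)D$.
\end{proof}

\subsection{Mass transport and correlation inequalities}

If $f\colon\Gamma\times\Gamma\to[0,\infty]$ satisfies $f(gx,gy)=f(x,y)$ for all $g$, then
\begin{equation}\label{eq:MTP}
\sum_{y}f(e,y)=\sum_x f(x,e),
\end{equation}
because $f(e,y)=f(y^{-1},e)$. This is the Mass Transport Principle for Cayley graphs.

The zoo is an increasing function of the independent indicators $\mathbf 1\{(z,H)\in\xi_\lambda\}$, so it is positively associated by Harris's inequality. We also use the BK inequality \cite{BK85} for independent indicators: the probability that finitely many increasing events occur with pairwise disjoint finite witnesses is at most the product of their probabilities.

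\section{Encounter points in acylindrically hyperbolic groups}\label{sec:encounter}

Fix $z_1,z_2,z_3\in L$ at pairwise distance greater than $4\kappa$. The branches $z_1D$, $z_2D$ and $z_3D$ are disjoint.

\begin{definition}[Encounter point]
Let $A\subset\Gamma$ be finite and let $n\ge1$. A vertex $z\in\Gamma$ is {\bf $n$-occupied} if $|A\cap zD|\ge n$. A vertex $x\in A$ is an {\bf $n$-encounter point} of $A$ if $xz_1$, $xz_2$ and $xz_3$ are all $n$-occupied.
\end{definition}

The geometric input for both theorems is that a typical coset has $n$-occupied vertices near at most two places.

\begin{lemma}[Finite sets branch rarely]\label{lem:count}
Let $A\subset\Gamma$ be finite and nonempty, and let $n\ge1$. One can choose a finite set $Q_Y\subset Y$ in every coset $Y$ such that
\begin{itemize}
\item[{\rm(i)}] every $n$-occupied vertex of $Y$ is within distance $2\kappa$ of $Q_Y$;
\item[{\rm(ii)}] $\sum_Y(|Q_Y|-2)_+\le|B_{2\kappa}|\,|A|/n$.
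\end{itemize}
\end{lemma}

We prove the lemma in Section~\ref{sec:count}. First we deduce product growth from it. The argument applies to all finite sets, connected or not.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Let $A$ be finite and nonempty, and apply Lemma~\ref{lem:count} with $n=1$. Call a vertex $z$ \emph{free} if its coset $Y$ meets $A$ and $d(z,Q_Y)>4\kappa$. For $a\in A$, the vertex $\pi_Y(a)$ is $1$-occupied, so it is within $2\kappa$ of $Q_Y$. Hence
\begin{equation}\label{eq:free}
d(z,\pi_Y(A))>2\kappa\qquad\text{for every free }z\in Y.
\end{equation}

\emph{There are many free vertices near $A$.} At most $|A|$ cosets meet $A$. By Lemma~\ref{lem:count}(ii), together they contain at most $\ell|A|$ vertices that are not free, where $\ell:=|B_{4\kappa}|(2+|B_{2\kappa}|)$. Since $L$ is nonamenable, there is a finite set $F\subset L$ with $|UF|\ge(\ell+1)|U|$ for every finite $U\subset L$. Applying this in each coset gives $|AF|\ge(\ell+1)|A|$. Thus $AF$ contains at least $|A|$ free vertices.

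\emph{Their branches hardly overlap.} Suppose that $y\in zD\cap z'D$, where $z\in Y$ and $z'\in Y'$ are free and $Y\ne Y'$. By symmetry, assume that $\rho(y,Y')\le\rho(y,Y)$, and pick $a\in A\cap Y'$. Lemma~\ref{lem:proj}(i) gives $d(z,\pi_Y(a))\le2\kappa$, contrary to \eqref{eq:free}. So all free $z$ with $y\in zD$ lie in one coset $Y$, within distance $\kappa$ of $\pi_Y(y)$. There are at most $|B_\kappa|$ of them.

Now let $W$ be any finite set. By Lemma~\ref{lem:proj}(ii), there is $i\in\{1,2\}$ such that $W':=g_i^{-1}W\cap D$ has at least $|W|/2$ elements. As $z$ runs over the free vertices of $AF$, the sets $zW'\subset zD$ cover each vertex at most $|B_\kappa|$ times. Therefore
\[
|AFg_i^{-1}W|\ge\frac{|A||W|}{2|B_\kappa|}.
\]
Choose $r$ with $Fg_1^{-1}\cup Fg_2^{-1}\subset B_r$ and take $W=A'^{-1}$. This proves \eqref{eq:P}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:count}}\label{sec:count}

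Fix $a_0\in A$ and write $p_Y:=\pi_Y(a_0)$. We build a geodesic spanning tree $T$ of $\widehat G$, rooted at $a_0$, by giving each vertex $q\ne a_0$ a parent. Let $Y$ be the coset of $q$.
\begin{itemize}
\item If $\rho(a_0,q)>\rho(a_0,Y)$, then $\rho(a_0,q)=\rho(a_0,p_Y)+1$. In this case we join $q$ to the parent $p_Y$ by an edge of $Y$.
\item Otherwise the parent is any neighbour of $q$ in $\widehat G$ that is closer to $a_0$. This neighbour is not in $Y$.
\end{itemize}
Paths in $T$ from the root are geodesics of $\widehat G$. Every edge of $Y$ in $T$ joins $p_Y$ to one of its children, so such a path contains at most one edge of $Y$.

Let $a\in A$, and consider the path in $T$ from $a_0$ to $a$. If it contains no edge of $Y$, then \eqref{eq:polygon}, applied to the points $p_Y,a_0,a,\pi_Y(a)$, gives
\begin{equation}\label{eq:case1}
d(\pi_Y(a),p_Y)\le\kappa .
\end{equation}
Otherwise $a$ is a descendant of a child $q\in Y$ of $p_Y$, where a vertex counts as its own descendant. Then \eqref{eq:polygon}, applied to $q,a,\pi_Y(a)$, gives
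\begin{equation}\label{eq:case2}
d(\pi_Y(a),q)\le\kappa .
\end{equation}

Call a vertex \emph{heavy} if it has at least $n/|B_{2\kappa}|$ descendants in $A$. Let $Q_Y$ consist of $p_Y$ and its heavy children in $Y$.

To check (i), let $z\in Y$ be $n$-occupied with $d(z,p_Y)>2\kappa$. Then \eqref{eq:case1} fails for every $a\in A\cap zD$. By \eqref{eq:case2}, each such $a$ descends from a child $q\in Y$ of $p_Y$ with $d(q,z)\le2\kappa$.There are at most $|B_{2\kappa}|$ such children, so one of them is heavy.

For (ii), we may assume that heavy vertices exist. They form a finite subtree $T'$ containing the root. Distinct leaves of $T'$ have disjoint sets of descendants, so $T'$ has at most $|B_{2\kappa}||A|/n$ leaves. In a finite rooted tree, the sum over all vertices of $(\text{number of children}-1)_+$ is the number of leaves minus one. The vertices $p_Y$ are distinct, and $p_Y$ has at least $|Q_Y|-1$ children in $T'$. This gives (ii).\qed

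\subsection{The critical cluster}

\begin{lemma}\label{lem:few}
There is a constant $C_1=C_1(G)$ such that every finite set $A$ has at most $C_1|A|/n$ $n$-encounter points.
\end{lemma}

\begin{proof}
Put $s:=2\kappa+\max_jd(e,z_j)$, and let $x\in Y$ be an $n$-encounter point. The three vertices $xz_j\in Y$ are within $2\kappa$ of $Q_Y$ and more than $4\kappa$ apart. Hence $|Q_Y|\ge3$ and $d(x,Q_Y)\le s$. A coset that contains $n$-encounter points therefore contains at most $|B_s||Q_Y|\le3|B_s|(|Q_Y|-2)$ of them. Now sum over $Y$ and use Lemma~\ref{lem:count}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Write $\cC(x)$ for the cluster of $x$, and put $\theta_n:=\P(|\cC|\ge n)$. Let $\mathcal E$ be the event that $e$ is an $n$-encounter point of $\cC$.

Let each vertex that is an $n$-encounter point of its own cluster spread a unit mass uniformly over that cluster. A cluster containing such a point has at least $3n$ vertices. By \eqref{eq:MTP} and Lemma~\ref{lem:few},
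\begin{equation}\label{eq:upper}
\P(\mathcal E)\le\frac{C_1}{n}\,\theta_{3n}\le\frac{C_1}{n}\,\theta_{2n}.
\end{equation}

For a lower bound, Lemma~\ref{lem:proj}(ii) gives $i$ with $\P(|\cC\cap g_iD|\ge n)\ge\theta_{2n}/2$. Put $w_j:=z_jg_i^{-1}$. By invariance, each of the three increasing events
\[
\{|\cC(w_j)\cap z_jD|\ge n\},\qquad j=1,2,3,
\]
has probability at least $\theta_{2n}/2$. Let $R:=\max_{i,j}d(e,z_jg_i^{-1})$. If the three events occur and $B_R$ is open, then $\cC(w_j)=\cC$ for all $j$, so $\mathcal E$ occurs. Positive association yields
\[
\P(\mathcal E)\ge p^{|B_R|}\,\theta_{2n}^3/8 .
\]
Together with \eqref{eq:upper}, this gives $\theta_{2n}^2\le8C_1p^{-|B_R|}/n$. The first assertion follows by monotonicity in $n$.

Now let $m_2(\nu)<\infty$, so that $\lambda_c>0$. The zoo contains a Bernoulli site percolation of density $1-e^{-\lambda}$, because every animal contains $e$. In particular $\lambda_c<\infty$. The first assertion thus applies for all $\lambda\in[\lambda_c/2,\lambda_c)$ with the same constant. The event $\{|\cC_\lambda|\ge n\}$ depends only on the placed animals that meet $B_n$, and these have finite total intensity. Its probability is therefore continuous in $\lambda$, and we may let $\lambda\uparrow\lambda_c$.
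\end{proof}

\begin{remark}
The last step works for any family of such models whose local probabilities are continuous in the parameter. For instance, the vacant set of random interlacements is positively associated and has a finite critical level on these graphs \cite{T09}. So its critical cluster also satisfies $\P(|\cC|\ge n)\le Cn^{-1/2}$.
\end{remark}

\section{The second moment criterion}\label{sec:phase}

In this section $\Gamma$ is any infinite finitely generated group.

\subsection{Product growth implies percolation}

\begin{proposition}\label{prop:percolation}
If $G$ has product growth and $m_2(\nu)=\infty$, then $\lambda_c(\nu)=0$.
\end{proposition}

\begin{proof}
We may assume that $m_1(\nu)<\infty$. Fix $\lambda>0$, take $r$ and $c$ from \eqref{eq:P}, and put $b:=|B_r|$ and $a:=\lambda m_1(\nu)$. Split $\xi_\lambda$ into independent Poisson processes: one process $\xi'$ of intensity $\lambda/2$, and processes $\xi^g$, $g\in B_r$, of intensity $\lambda/(2b)$ each.

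Call $x$ a \emph{hub} if, for every $g\in B_r$, the process $\xi^g$ has a point of the form $(xg,H)$. Vertices are hubs independently with probability $\eta:=(1-e^{-\lambda/(2b)})^b$. If $x$ is a hub, then $xB_r\subset\cZ_\lambda$. Put $\beta:=\eta e^{-ab}$.

From $\xi'$ we keep only the animals of size at most $M$. Their intensity is $\mu(H):=\frac\lambda2\nu(H)\mathbf 1\{|H|\le M\}$, and $m_1(\mu)\le a$. Since $m_2(\nu)=\infty$, we can choose $M$ so large that
\begin{equation}\label{eq:M}
\beta\,(c\,m_2(\mu)-a)\ge2 .
\end{equation}

\emph{The exploration.} We define finite connected sets $X_t\subset K_t$, of processed and of discovered vertices. Start with $X_0=\varnothing$ and a large deterministic animal $K_0$. Stop at the first time $\sigma$ with $X_\sigma=K_\sigma$. For $1\le t\le\sigma$, choose by a fixed rule a vertex $x_t\in K_{t-1}\setminus X_{t-1}$ adjacent to $X_{t-1}$, with $x_1=e$. Put $X_t:=X_{t-1}\cup\{x_t\}$ and
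\[
\cN_t:=\{(z,H)\colon |H|\le M,\ d(zH,x_t)\le r,\ d(zH,x_s)>r\text{ for all }s<t\}.
\]
Reveal whether $x_t$ is a hub, and reveal $\xi'$ on $\cN_t$. If $x_t$ is a hub and $\xi'$ has exactly one point $(z,H)$ in $\cN_t$, set $K_t:=K_{t-1}\cup x_tB_r\cup zH$. Otherwise set $K_t:=K_{t-1}$.

The sets $K_t$ are connected, and $K_t\setminus K_0\subset\cZ_\lambda$. If $\sigma=\infty$, their union is an infinite connected set. Removing the finite set $K_0$ from it leaves an infinite component, so $\cZ_\lambda$ has an infinite cluster. It remains to show that $\P(\sigma=\infty)>0$.

\emph{The drift.} The sets $\cN_t$ are disjoint, so what is revealed at step $t$ is fresh randomness. The total intensity of $\cN_t$ is at most $ab$. Hence the conditional expectation $\Delta_t$ of $|K_t|-|K_{t-1}|$, given the past, satisfies
\[
\Delta_t\ge\beta\sum_{(z,H)\in\cN_t}\mu(H)\,|zH\setminus K_{t-1}| .
\]
Suppose that $\sigma=t$. Then $K_t=X_t$ is an animal of size $t$. The sets $\cN_1,\dots,\cN_t$ partition the pairs $(z,H)$ with $|H|\le M$ and $d(zH,K_t)\le r$. By \eqref{eq:P} and \eqref{eq:M},
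\begin{align*}
\sum_{s\le t}\Delta_s&\ge\beta\Big(\sum_H\mu(H)|H|\,N_r(K_t,H)-\sum_H\mu(H)\sum_{z\in\Gamma}|zH\cap K_t|\Big)\\
&\ge\beta\,\big(c\,m_2(\mu)-m_1(\mu)\big)\,t\ \ge\ 2t .
\end{align*}
The process $|K_t|-|K_0|-\sum_{s\le t}\Delta_s$, stopped at $\sigma$, is a martingale with increments bounded by $b+M$. We have just seen that on $\{\sigma=t\}$ its value at time $t$ is at most $-t$. Azuma's inequality gives
\[
\P(\sigma=t)\le\exp\big(-t/(2(b+M)^2)\big).
\]
Since $\sigma\ge|K_0|$, we obtain $\P(\sigma<\infty)<1$ when $K_0$ is large enough.
\end{proof}

\subsection{Families of parallel animals}

Call two animals {\bf $(r,\varepsilon)$-parallel} if $N_r(A,A')\le\varepsilon|A||A'|$. By \eqref{eq:N}, both then have at least $1/\varepsilon$ vertices. Product growth fails exactly when such a pair exists for all $r$ and $\varepsilon>0$. One pair is not enough for our construction, since each of its members may have many translates of itself nearby. We therefore pass from pairs to large families.

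\begin{lemma}\label{lem:family}
Suppose that $G$ does not have product growth. For all $r\ge0$, $\varepsilon>0$ and $k\ge2$, there are animals $A_1,\dots,A_k$, not necessarily distinct, such that $A_i$ and $A_j$ are $(r,\varepsilon)$-parallel whenever $i\ne j$.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ is amenable. For every $s$ there is an animal $A$ with $|AB_{r+s}|\le2|A|$: take a suitable component of a F\o lner set and translate it. Each element $aba'^{-1}$ of $AB_rA^{-1}$ can be written as $(abg)(a'g)^{-1}$ for every $g\in B_s$. Hence $N_r(A,A)|B_s|\le|AB_{r+s}|^2\le4|A|^2$. For large $s$ we may take $A_1=\dots=A_k=A$.

Now let $\Gamma$ be nonamenable, so that $|AB_1|\ge(1+h)|A|$ for some $h>0$ and all finite $A$. The claim holds for $k=2$. We show that if it holds for $k$, with all $r$ and $\varepsilon$, then it holds for $2k$.

\emph{Decorating one animal with another.} For animals $A$ and $X$, put
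\[
R(X):=\Big\lceil\frac{2\log|X|}{\log(1+h)}\Big\rceil,\qquad\delta(X):=\frac{R(X)+1}{|X|}.
\]
Then $|AB_{R(X)}|\ge|X|^2|A|$. Let $U\subset AB_{R(X)}$ be maximal such that the translates $uX$, $u\in U$, are disjoint. By maximality $AB_{R(X)}\subset UXX^{-1}$, so $|U|\ge|A|$. Let $A*X$ be the union of $A$, of $UX$, and of a shortest path from each $u\in U$ to $A$. This is an animal, and
\begin{equation}\label{eq:star}
|A*X|\ge|U||X|\ge|A|,\qquad|(A*X)\setminus UX|\le(R(X)+1)|U|\le\delta(X)\,|A*X| .
\end{equation}

\emph{Doubling.} Let $X_1,\dots,X_k$ be pairwise $(r,\varepsilon)$-parallel, and put $\delta:=\max_i\delta(X_i)$. Choose $s$ so large that $A*X_i\subset AB_s$ for all animals $A$ and all $i$. Then choose an $(r+2s,\varepsilon)$-parallel pair $A,A'$. We consider the $2k$ animals $A*X_i$ and $A'*X_i$.

For two of them with the same index $i$, \eqref{eq:N} and \eqref{eq:star} give
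\[
N_r(A*X_i,A'*X_i)\le N_{r+2s}(A,A')\le\varepsilon|A||A'|\le\varepsilon\,|A*X_i|\,|A'*X_i| .
\]
Now let $H$ and $H'$ be two of them with different indices $i$ and $j$, and let $UX_i\subset H$ and $U'X_j\subset H'$ be their decorations. Subadditivity, left invariance, \eqref{eq:N} and \eqref{eq:star} give
\[
N_r(H,H')\le|U||U'|\,N_r(X_i,X_j)+2\delta|B_r||H||H'|\le(\varepsilon+2\delta|B_r|)\,|H||H'| .
\]
Since $|X_i|\ge1/\varepsilon$, we have $\delta\to0$ as $\varepsilon\to0$. This proves the claim for $2k$.
\end{proof}

\subsection{A subcritical zoo with infinite second moment}

\begin{proposition}\label{prop:subcritical}
If $G$ does not have product growth, there is $\nu$ with $m_1(\nu)<\infty$, $m_2(\nu)=\infty$ and $\lambda_c(\nu)>0$.
\end{proposition}

\begin{proof}
For a finite measure $\mu$ on animals, the $\mu$-zoo places $zH$ with intensity $\mu(H)$. Write $x\sim y$ if some path from $x$ to $y$ has all its interior vertices covered. Equivalently, there are placed animals $P_1,\dots,P_m$, with $m\ge0$, such that consecutive members of $\{x\},P_1,\dots,P_m,\{y\}$ are at distance at most one. We call such a sequence a \emph{chain}. The set $\mathcal U:=\{y\colon e\sim y\}$ contains the cluster of $e$. Put $\chi(\mu):=\E|\mathcal U|$.

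\medskip

{\noindent\em One step.} We claim the following. If $\chi:=\chi(\mu)<\infty$ and $0<\varepsilon\le1/6$, then there is a finitely supported measure $\mu'$ with
\begin{equation}\label{eq:step}
m_2(\mu')=1,\qquad m_1(\mu')\le\varepsilon,\qquad\chi(\mu+\mu')<\infty .
\end{equation}

For sets $S,S'$, let $\tau(S,S')$ be the probability, in the $\mu$-zoo, that $x\sim y$ for some $x\in S$ and $y\in S'$. We identify a vertex with the corresponding singleton. Choose $r$ with $\sum_{y\notin B_r}\tau(e,y)\le1/6$, and then choose $k\ge6|B_r|$. Take $A_1,\dots,A_k$ from Lemma~\ref{lem:family}, and set
\[
\mu':=\sum_{j=1}^kw_j\delta_{A_j},\qquad w_j:=\frac1{k|A_j|^2}.
\]
The first two parts of \eqref{eq:step} hold because $|A_j|\ge1/\varepsilon$.

To estimate $\sum_z\tau(A_i,zA_j)$, bound the summand by $1$ if $d(A_i,zA_j)\le r$. For the other $z$, use a union bound over pairs of vertices. This gives
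\[
\sum_{z\in\Gamma}\tau(A_i,zA_j)\le N_r(A_i,A_j)+\tfrac16|A_i||A_j| .
\]
By \eqref{eq:N} for $j=i$, and by parallelism for $j\neq i$, every translate $S$ of some $A_i$ therefore satisfies
\begin{equation}\label{eq:contraction}
\sum_{j=1}^k\sum_{z\in\Gamma}\tau(S,zA_j)\,w_j|A_j|\le\Big(\frac{|B_r|}{k}+\varepsilon+\frac16\Big)|S|\le\frac{|S|}2 .
\end{equation}
Union bounds also give
\begin{equation}\label{eq:ends}
\sum_{j=1}^k\sum_{z\in\Gamma}\tau(e,zA_j)\,w_j|A_j|\le\chi\,m_2(\mu')=\chi,\qquad\sum_{y\in\Gamma}\tau(S,y)\le\chi|S| .
\end{equation}

Realize the $(\mu+\mu')$-zoo as the union of an \emph{old} $\mu$-zoo and an independent \emph{new} zoo, which places $zA_j$ with intensity $w_j$. Suppose that $e\sim y$ in the union, and take a shortest chain. Its members are distinct. Let $S_1,\dots,S_n$ be its new members. The remaining members form old chains from $e$ to $S_1$, from $S_1$ to $S_2$, and so on up to $y$, and these use disjoint sets of old animals. Write $w(S):=w_j$ for $S=zA_j$. By independence and the BK inequality,
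\[
\chi(\mu+\mu')\le\chi+\sum_{n\ge1}\ \sum_{S_1,\dots,S_n}\ \sum_{y}\tau(e,S_1)\,w(S_1)\,\tau(S_1,S_2)\cdots w(S_n)\,\tau(S_n,y),
\]
where each $S_l$ ranges over the pairs $(z,j)$. Sum over $y$, then over $S_n,\dots,S_2$, and finally over $S_1$. By \eqref{eq:contraction} and \eqref{eq:ends}, the $n$-th term is at most $2^{1-n}\chi^2$. Hence $\chi(\mu+\mu')\le\chi+2\chi^2$, which proves the claim.

\medskip

{\noindent\em Iteration.} Start with $\mu_0=0$, for which $\chi(\mu_0)=|B_1|$. Given $\mu_i$, apply the claim with $\varepsilon=2^{-i-3}/\chi(\mu_i)$ to obtain $\mu_i'$, and put $\mu_{i+1}:=\mu_i+\mu_i'$. The measure $\mu:=\sum_i\mu_i'$ satisfies $m_1(\mu)<\infty$ and $m_2(\mu)=\infty$. In particular its total mass $\lambda$ is positive and finite.

Build the $\mu$-zoo as the union of independent $\mu'_i$-zoos, and let $\mathcal U_i$ be the set $\mathcal U$ of the resulting $\mu_i$-zoo. Each $\mathcal U_i$ is almost surely finite. Since paths are finite, $\mathcal U=\bigcup_i\mathcal U_i$. If $\mathcal U_{i+1}\ne\mathcal U_i$, then some animal of the $\mu_i'$-zoo meets $\mathcal U_i$. Indeed, on a path witnessing a new connection, the first interior vertex that is not covered by the $\mu_i$-zoo belongs to $\mathcal U_i$. By independence,
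\[
\P(\mathcal U_{i+1}\ne\mathcal U_i)\le\chi(\mu_i)\,m_1(\mu_i')\le2^{-i-3}.
\]
By the Borel--Cantelli lemma, $\mathcal U$ is almost surely finite. So $\nu:=\mu/\lambda$ satisfies $\lambda_c(\nu)\ge\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:percolation} and \ref{prop:subcritical}.
\end{proof}

\begin{remark}[Segments]\label{rem:segments}
The product of the $3$-regular tree with $\Z$ is a Cayley graph of $(\Z_2*\Z_2*\Z_2)\times\Z$. The segments $I_n:=\{e\}\times\{-n,\dots,n\}$ consist of central elements, so $N_r(I_n,I_n)\le(4n+1)|B_r|$. In each step above we may thus take $A_1=\dots=A_k=I_n$ with $n$ large. The resulting counterexample consists of segments with a sparse set of lengths. Its law is invariant under all automorphisms of the graph.
\end{remark}

\subsection{Examples}

We write $f\asymp g$ if $f/g$ stays between two positive constants for large values of the argument.

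\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Part (i) follows from Theorems~\ref{thm:main} and \ref{thm:hyp}. For (ii), it suffices to disprove product growth for one generating set.

\medskip

{\noindent\em Direct products.} Let $\Gamma=\Gamma_1\times\Gamma_2$, generated by the union of generating sets of the factors, and suppose that \eqref{eq:P} holds. Taking animals inside one factor shows that each factor has product growth.

Consider one factor, and write $B_n$ and $\Sigma_n$ for its balls and spheres. Let $h$ be its exponential growth rate. Sphere sizes are submultiplicative, so $|\Sigma_n|\ge e^{hn}$. Applying \eqref{eq:P} with $A=A'=B_n$ gives a constant $c'>0$ with $(c'|B_n|)^2\le c'|B_{2n}|$ for all $n$. Iterating this inequality yields $c'|B_n|\le e^{hn}$. In particular $h>0$, because the factor is infinite. Thus both balls and spheres of $\Gamma_i$ have size $\asymp e^{h_in}$, with $h_i>0$.

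Now let $H_t:=\{(x,y)\in\Gamma\colon h_1|x|+h_2|y|\le t\}$, where $|\cdot|$ is word length. This is an animal, and summing over $|x|$ shows that $|H_t|\asymp te^t$. Moreover $H_tB_rH_t^{-1}\subset H_{2t+r\max(h_1,h_2)}$. Hence $N_r(H_t,H_t)=O(te^{2t})=o(|H_t|^2)$, a contradiction.

\medskip

{\noindent\em Lattices.} Here $\Gamma$ acts properly and cocompactly on a symmetric space of rank $k\ge2$. A ball of radius $t$ in this space has volume $\asymp t^{(k-1)/2}e^{ht}$ for some $h>0$; see \cite{K97}. Fix a base point $o$, and let $O_t$ be the set of $g\in\Gamma$ that move $o$ by at most $t$. By cocompactness, $|O_t|\asymp t^{(k-1)/2}e^{ht}$. Approximating geodesics from $o$ by paths in $G$ gives animals $H_t$ with $O_t\subset H_t\subset O_{t+C}$, for a constant $C$. For each $r$ there is then a constant $C_r$ with
\[
N_r(H_t,H_t)\le|O_{2t+C_r}|=O\big(t^{-(k-1)/2}|H_t|^2\big).
\]
So product growth fails.

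\medskip

{\noindent\em Right-angled Artin groups.} Such a group is acylindrically hyperbolic unless it is cyclic or a non-trivial direct product \cite[Section 8]{O16}. A non-trivial direct factor is torsion-free and hence infinite, so (ii) applies to products. Finally, $\Z$ does not have product growth, since $N_r(B_n,B_n)=O(n)$ for each $r$. This proves (iii).
\end{proof}

\end{document}
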